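# Speed limit for adiabatic processes of a Brownian particle in an arbitrary trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast an underdamped Brownian particle can be carried between two equilibrium states with zero mean heat flux, when the bath temperature and an arbitrary potential are controlled. The positive minimum time known for harmonic traps is not fundamental. At any mass, a trap divided into many wells connects the same states arbitrarily fast, provided that the entropy increases. A speed limit reappears if the temperature has a ceiling. We obtain it in closed form, in terms of the entropy change and the Wasserstein distance between the position distributions. Except for ceilings very close to the end temperatures, the formula is exact at any mass for end traps of the same shape. For end traps of different shapes it is exact up to a term of the order of the velocity relaxation time.

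---

Joint control of the trap and of the effective temperature of a colloid has made non-isothermal processes accessible to stochastic thermodynamics [1,2]. Martínez, Roldán, Dinis, Petrov and Rica used it to realize quasistatic adiabats [3]. They showed that the velocity must be included in the heat balance, so that a harmonic trap of stiffness $\kappa$ has to follow $T^2/\kappa=\text{const}$. These strokes then became part of a Brownian Carnot engine [4], whose power depends on how fast they can be run.

Finite-time adiabats were constructed by Plata, Guéry-Odelin, Trizac and Prados for an overdamped particle whose kinetic energy follows the bath [5]. Among processes that preserve the shape of the position distribution, they found the least duration

$$
\tau_{\rm sp}=\frac{\gamma\,(\sigma_1^2-\sigma_0^2)^2}{2\,(T_1\sigma_1^2-T_0\sigma_0^2)} .\tag{1}
$$

Here $\gamma$ is the friction coefficient, $T_i$ and $\sigma_i^2$ are the end temperatures and position variances, and Boltzmann's constant is set to one. They argued that a positive minimum time exists for arbitrary potentials whenever the two position distributions differ (see also the review [6]). They left the underdamped problem open, surmising that finite speed limits would persist there. Miura, Izumida and Okuda then treated the underdamped harmonic trap [7]. Their Eq. (44) and the Cauchy–Schwarz inequality give Eq. (1) again, for every mass. To our knowledge, the optimum over arbitrary potentials has not been found in either description.

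In this Letter we optimize over arbitrary potentials, keeping the full underdamped dynamics. We show that Eq. (1) can be beaten by any factor, even between harmonic end states, and we derive the limit that replaces it when the temperature is bounded. Temperature bounds have been studied for other thermal control problems in harmonic traps [8]. All proofs are in the Supplemental Material.

The particle moves in one dimension according to

$$
\dot x=v,\qquad m\dot v=F(x,t)-\gamma v+\sqrt{2\gamma T(t)}\,\xi(t),\tag{2}
$$

where $F=-\partial_xU$ and $\xi$ is unit white noise. It absorbs heat at the mean rate $(\gamma/m)(T-m\langle v^2\rangle)$. As in [3,5,7], a process is *adiabatic* if this rate vanishes at all times:

$$
T(t)=m\langle v^2\rangle_t .\tag{3}
$$

A protocol of duration $\tau$ is *admissible* if $T$ is positive and continuous, and $F$ is smooth with bounded $x$-derivatives of each order $\ge1$. The potential may jump at $t=0$ and $t=\tau$, which involves no heat.

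The end states are $p_i(x,v)=\rho_i(x)M_{T_i}(v)$, $i=0,1$, where $\rho_i\propto e^{-U_i/T_i}$ and $M_T$ is the Maxwellian. The traps $U_i$ are smooth, grow at least quadratically, and have bounded derivatives of order $\ge2$. Let $\Phi$ be the increasing map that carries $\rho_0$ to $\rho_1$, and let $\langle\cdot\rangle_0$ denote the average over the initial position $a$. Define

$$
s(a)=\ln\Phi'(a)+\tfrac12\ln\frac{T_1}{T_0},\qquad
\Delta S=\langle s\rangle_0,\qquad
\mathcal W^2=\langle(\Phi(a)-a)^2\rangle_0 .\tag{4}
$$

Then $\Delta S$ is the change of phase-space entropy, and $\mathcal W$ is the Wasserstein distance between $\rho_0$ and $\rho_1$. We assume that $\mathcal W>0$ and that $s$ is bounded. The latter holds, for instance, if both traps are quadratic outside a bounded interval. We write $T_h=\max(T_0,T_1)$.

We say that the states are *connected in time $\tau$ under the ceiling $T_{\max}$* if there are admissible adiabatic protocols of that duration, with $T\le T_{\max}$, which start from $p_0$ and make

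$$
\|p_\tau-p_1\|\equiv\int(1+x^2+v^2)\,|p_\tau-p_1|\,dx\,dv
$$

arbitrarily small. Here $p_\tau$ is the density at the end of the protocol. The speed limit $\tau^*(T_{\max})$ is the infimum of such times. Our two main results are the following.

**Lower bound.** *If the states are connected in time $\tau$ under the ceiling $T_{\max}$, then $\Delta S>0$ and*

$$
T_{\max}\ \ge\ T_-(\tau)\equiv\frac{\gamma\mathcal W^2}{\tau\,\Delta S}+\frac{m\mathcal W^2}{\tau^2}.\tag{5}
$$

**Attainability.** *Let $\gamma\tau+m\inf s>0$, and define*

$$
T_+(\tau)=\frac{\mathcal W^2}{\tau^2}\left\langle\frac{s}{\gamma\tau+ms}\right\rangle_0^{-1},
\qquad
\theta^*(a)=\frac{\gamma\tau\,T_+(\tau)}{\gamma\tau+ms(a)} .\tag{6}
$$

*If the average in Eq. (6) is positive and $\inf\theta^*>T_h$, then the states are connected in time $\tau$ under every ceiling $T_{\max}>T_+(\tau)$.*

Consider first end traps of the same shape, meaning that $\Phi$ is affine. This covers all harmonic pairs and all pairs entering Eq. (1). Then $s\equiv\Delta S$ and $T_+=T_-$, so the two results meet. For $\Delta S>0$,

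$$
\boxed{\ \tau^*=\frac{\tau_0}{2}+\sqrt{\frac{\tau_0^2}{4}+\frac{m\mathcal W^2}{T_{\max}}}\,,\qquad
\tau_0=\frac{\gamma\mathcal W^2}{T_{\max}\,\Delta S}\ }\tag{7}
$$

at any mass and friction, whenever $T_{\max}>T_h+m\mathcal W^2/\tau_h^2$, with $\tau_h=\gamma\mathcal W^2/(T_h\Delta S)$. For concentric harmonic traps,

$$
\mathcal W=\left|\sqrt{T_1/\kappa_1}-\sqrt{T_0/\kappa_0}\right|,\qquad
\Delta S=\tfrac12\ln\frac{T_1^2/\kappa_1}{T_0^2/\kappa_0}.
$$

The time $\tau^*$ thus diverges on the quasistatic adiabat of Ref. [3]. On the side of increasing entropy, $\tau^*\sim\mathcal W\sqrt{m/T_{\max}}\to0$ as the ceiling is lifted. There is therefore no speed limit that depends on these end states alone.

For end traps of different shapes, with $\Delta S>0$ and any fixed $T_{\max}>T_h$, the two results give

$$
\tau_0+\frac m\gamma\,\Delta S+O(m^2)\ \le\ \tau^*\ \le\ \tau_0+\frac m\gamma\,\frac{\langle s^2\rangle_0}{\Delta S}+O(m^2)\tag{8}
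$$

as $m\to0$. Hence $\tau_0$ is the exact speed limit in the overdamped regime for every such pair.

The mechanism is as follows. A probability flow with root mean square speed $\bar u$ produces entropy at a rate of at least $\gamma\bar u^2/\theta$, where $\theta=T-m\bar u^2$ is the temperature in the moving frame. An adiabatic process can only produce the entropy $\Delta S$, so fast transport requires a hot particle. In a single well, heating by compression moves the particle over distances comparable to the width of the well, and this uses up entropy too.

The cost disappears if the trap is first cut into many cells. Compressing every cell by a fixed factor heats the particle by a fixed factor, while displacing it very little. The protocol has three stages:

1. Compress the cells until the bath, which follows Eq. (3), is near the ceiling.
2. Carry them at constant speed to their destinations.
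3. Expand them again and remove the partitions.

Several ingredients are known. Wasserstein bounds on entropy production were derived in [9,10], and Fisher-information bounds on underdamped entropy rates appear in [11]. The motion within one cell is scale-invariant driving [12] of a local Maxwellian [13]. Fu, Taghvaei, Chen and Georgiou showed that densities of very low entropy make the power of overdamped engines unbounded [14]. What is new here is the use of many such cells under the constraint (3), and the proof that smooth potentials then reach the bound (5) at finite mass.

As an example, take harmonic end traps with $T_1=4T_0$ and $\kappa_1=8\kappa_0$. Equation (1) gives $0.125\,\gamma/\kappa_0$, whereas $\tau_0\simeq0.248\,(T_0/T_{\max})\,\gamma/\kappa_0$. The duration is halved with a ceiling just above $T_1$, and reduced tenfold with $T_{\max}=5T_1$. For a micron-sized bead in water, $m/\gamma<10^{-7}\,$s, while $\gamma/\kappa_0$ is about a millisecond. The restriction on $T_{\max}$ in Eq. (7) then amounts to exceeding $T_h$ by less than one part in a thousand.

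The absence of a speed limit does not depend on allowing a small final error. With $N$ cells separated by hard walls, concentric traps of the same shape are connected *exactly*, at any mass and with no ceiling, in every time longer than

$$
\tau_N=\frac{\nu_N}{\sigma_0^2}\;\frac{\gamma\,(\sigma_0^2+\sigma_1^2)^2}{2\,(T_1\sigma_1^2-T_0\sigma_0^2)} .\tag{9}
$$

Here $\nu_N$ is the mean variance of the initial position within a cell. For a harmonic trap, one central wall gives $\nu_2/\sigma_0^2=1-2/\pi$, and optimally placed walls give $\nu_N/\sigma_0^2\simeq2.72/N^2$ at large $N$ [15]. In the overdamped model of Ref. [5], smooth potentials also give exact connections in arbitrarily short times. The argument of that paper shows that $\tau=0$ is not attained, but the infimum is nevertheless zero. Its Eq. (1) above remains correct for shape-preserving processes.

In summary, with arbitrary potentials the duration of an adiabatic stroke is set by the highest available temperature, through Eqs. (7) and (8). These limits are infima, and our protocols approach them with increasingly fine potentials. We have not determined $\tau^*$ exactly for ceilings within $m\mathcal W^2/\tau_h^2$ of $T_h$, nor for traps of different shapes at finite mass. In the latter case Eq. (5) is not always sharp: some pairs need a time of order $m/\gamma$ however high the ceiling. Multi-well traps could be used to shorten the adiabatic branches of Brownian engines below the harmonic limit.

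---

# Supplemental Material

## I. Entropy balance and the lower bound

For an admissible protocol, the density $p(x,v,t)$ is smooth, decreases rapidly, and obeys the Kramers equation

$$
\partial_tp+v\,\partial_xp+\frac Fm\,\partial_vp=\frac\gamma m\,\partial_v\!\left(vp+\frac Tm\,\partial_vp\right).\tag{S1}
$$

Its entropy $S=-\int p\ln p$ satisfies the standard balance

$$
\dot S=\frac\gamma m\left(\frac Tm I-1\right),\qquad I=\int\frac{(\partial_vp)^2}{p}\,dx\,dv .\tag{S2}
$$

The integrated form of Eq. (S2) follows by differentiating $\int p\ln(p+\epsilon)$, integrating by parts and letting $\epsilon\downarrow0$.

Let $\rho(x,t)$ be the position density, $u(x,t)$ the mean velocity at $x$, and $\bar u^2=\langle u^2\rangle$. By Eq. (3),

$$
\theta\equiv m\langle(v-u)^2\rangle=T-m\bar u^2>0 .
$$

Since $\int(v-u)\,\partial_vp\,dx\,dv=-1$, the Cauchy–Schwarz inequality gives $I\ge m/\theta$. Therefore

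$$
\dot S\ \ge\ \frac{\gamma\bar u^2}{T-m\bar u^2}\ \ge\ \frac{\gamma\bar u^2}{T_{\max}-m\bar u^2}.\tag{S3}
$$

The density $\rho$ obeys $\partial_t\rho+\partial_x(\rho u)=0$. For any solution of this equation, the Wasserstein distance $\mathcal W_\tau$ between the initial and final densities is at most $\int_0^\tau\bar u\,dt$ [16]. The last member of Eq. (S3) is convex and increasing in $\bar u$. Jensen's inequality then yields

$$
\left(T_{\max}-\frac{m\mathcal W_\tau^2}{\tau^2}\right)\big[S(p_\tau)-S(p_0)\big]\ \ge\ \frac{\gamma\mathcal W_\tau^2}{\tau},\tag{S4}
$$

with both factors on the left nonnegative.

Now let $\|p_\tau-p_1\|\to0$ along a sequence of protocols. Then $\mathcal W_\tau\to\mathcal W$. Gibbs' inequality gives $S(p_\tau)\le-\int p_\tau\ln p_1$, and the right side tends to $S(p_1)$ because $|\ln p_1|\le C(1+x^2+v^2)$. Passing to the limit in Eq. (S4) gives $\Delta S>0$ and Eq. (5).

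## II. Exact solutions in moving cells

### A. Comoving coordinates

Let $x=X(a,t)$ be a change of coordinate with $J=\partial_aX>0$. Let $\theta(a,t)>0$ and $B(a)\ge0$ be given, and put $\varphi=-\ln\rho_0$. Dots denote time derivatives at fixed $a$. Apply the force

$$
F(X(a,t),t)=-\frac{\theta\varphi'+B'}{J}+m\ddot X+\gamma\dot X .\tag{S5}
$$

In terms of $a$ and the relative velocity $c=v-\dot X$, Eq. (2) becomes

$$
\frac{da}{dt}=\frac cJ,\qquad
m\frac{dc}{dt}=-\frac{\theta\varphi'+B'}{J}-\Big(\gamma+m\frac{\dot J}J\Big)c+\sqrt{2\gamma T}\,\xi .\tag{S6}
$$

Call $\mathcal L$ the generator of Eq. (S6). The density of $(a,c)$ is $f=Jp$, and it obeys $\partial_tf=\mathcal L^\dagger f$.

Consider the trial function

$$
\bar f=\rho_0(a)\,e^{-B/\theta}M_\theta(c).\tag{S7}
$$

Direct differentiation gives $\partial_t\bar f-\mathcal L^\dagger\bar f=R\bar f$. The terms containing $\varphi'$ and $B'$ cancel, leaving

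$$
\begin{aligned}
R={}&\Big(\frac{mc^2}\theta-1\Big)\left[\frac{\dot\theta}{2\theta}+\frac{\dot J}J+\frac\gamma m\Big(1-\frac T\theta\Big)\right]+\frac{\dot\theta B}{\theta^2}\\
&+\frac cJ\left[\frac{\partial_a\theta}{\theta}\Big(\frac B\theta+\frac{mc^2}{2\theta}-\frac12\Big)-\frac{\partial_aJ}J\right].
\end{aligned}\tag{S8}
$$

### B. Cells with hard walls

Divide the line at points $e_1<\dots<e_{N-1}$ into cells $I_1,\dots,I_N$, with probabilities $P_j=\int_{I_j}\rho_0$. On $I_j$ take $B=0$, $\theta=\theta_j(t)$, and $X$ affine in $a$ with slope $b_j(t)>0$. Then $R=0$ exactly when

$$
\frac d{dt}\big(\theta_jb_j^2\big)=\frac{2\gamma}m\,b_j^2\,(T-\theta_j).\tag{S9}
$$

Let $G_j(t)=X(e_j^+,t)-X(e_j^-,t)$ be the gap between neighboring cells. Suppose that all $G_j\ge0$ and that the ends of the cells are reflecting walls. Because $\bar f$ is even in $c$, it satisfies the reflection condition at the moving walls. Hence

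$$
q(x,v,t)=\frac{\rho_0(a)}{b_j}\,M_{\theta_j}(v-\dot X),\qquad x=X(a,t),\quad a\in I_j,\tag{S10}
$$

is an exact solution. It starts from $p_0$ if $X=a$, $\dot X=0$ and $\theta_j=T_0$ at $t=0$. It is adiabatic if

$$
T=T_c(t)\equiv\sum_jP_j\theta_j+m\langle\dot X^2\rangle_0 .\tag{S11}
$$

For given $X$, Eqs. (S9) and (S11) form a linear system for the $\theta_j$. Its solution stays positive, because $d(\theta_jb_j^2)/dt\ge-(2\gamma/m)\theta_jb_j^2$ as long as all $\theta_k\ge0$.

## III. Schedule for the cells

Fix $\tau$ satisfying the hypotheses of the attainability statement. Equation (6) implies

$$
\langle\theta^*\rangle_0+\frac{m\mathcal W^2}{\tau^2}=T_+,\qquad
\frac\gamma m\Big(\frac{T_+}{\theta^*}-1\Big)=\frac s\tau .\tag{S12}
$$

We construct cell protocols, depending on a parameter $\varepsilon\to0$, for which $\max_tT_c\le T_++o(1)$ and $\|q_\tau-p_1\|\to0$. In this section, constants are independent of $\varepsilon$, $N$ and $j$.

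### A. Partition

Let $\Phi_N$ be the continuous function that is affine on each cell and equals $\Phi$ at the points $e_j$. On the two unbounded cells, give it the slope of $\Phi$ at their endpoint. Each slope $\lambda_j$ of $\Phi_N$ is then a value of $\Phi'$. Put

$$
s_j=\ln\lambda_j+\tfrac12\ln\frac{T_1}{T_0},\qquad
\theta_j^*=\frac{\gamma\tau T_+}{\gamma\tau+ms_j}.
$$

These are values of $s$ and $\theta^*$. In particular, the $\theta_j^*$ are uniformly bounded and exceed $T_h$.

Let $a_j$ be the midpoint of $I_j$, with $a_1=e_1-1$ and $a_N=e_{N-1}+1$. Write $j=j(a)$ for the cell containing $a$. As $\varepsilon\to0$, let $e_1\to-\infty$, $e_{N-1}\to\infty$ and $\max_j(e_{j+1}-e_j)\to0$, fast enough that

$$
\langle(a-a_j)^2\rangle_0\le\varepsilon^4 .\tag{S13}
$$

Then $\lambda_j\to\Phi'(a)$ pointwise. The maps $\Phi_N$ are uniformly Lipschitz, so $\Phi_N(a_j)\to\Phi(a)$ both pointwise and in $L^2(\rho_0)$. By dominated convergence, $\sum_jP_j\theta_j^*\to\langle\theta^*\rangle_0$.

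### B. Motion

Choose two smooth functions on $[0,\tau]$.

- The function $h$ is nondecreasing. It equals $0$ on $[0,\varepsilon]$ and $1$ on $[\tau-\varepsilon,\tau]$. Its derivative takes its maximum value, $1/\tau+O(\varepsilon)$, throughout $[2\varepsilon,\tau-2\varepsilon]$.
- The function $\chi$ decreases strictly from $1$ to $0$ on $[0,\varepsilon]$, vanishes on $[\varepsilon,\tau-\varepsilon]$, and increases to $1-\varepsilon$ on $[\tau-\varepsilon,\tau]$. It satisfies $\dot\chi(0)=\dot\chi(\tau)=0$ and $|\dot\chi|\le C/\varepsilon$.

Define

$$
\begin{gathered}
\ell_j=1+h(\lambda_j-1),\qquad b_j^*=\sqrt{T_0/\theta_j^*}\;e^{s_jh},\qquad b_j=(1-\chi)\,b_j^*+\chi\,\ell_j,\\
X(a,t)=(1-h)\,a_j+h\,\Phi_N(a_j)+b_j\,(a-a_j).
\end{gathered}\tag{S14}
$$

Then $X=a$ at $t=0$, and $\dot X=0$ at both ends.

The cells never overlap. At $h=0$ we have $b_j^*<1$, and at $h=1$ we have $b_j^*=\lambda_j\sqrt{T_1/\theta_j^*}<\lambda_j$. Since $b_j^*$ is convex in $h$ and $\ell_j$ is affine, $b_j^*<\ell_j$ throughout. Thus $b_j^*\le b_j<\ell_j$ for $t>0$, and

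$$
G_j=(\ell_j-b_j)(e_j-a_j)+(\ell_{j+1}-b_{j+1})(a_{j+1}-e_j)\tag{S15}
$$

is positive on $(0,\tau]$ and increasing on $[0,\varepsilon]$.

The velocity is $\dot X=\dot h\,[\Phi_N(a_j)-a_j]+\dot b_j(a-a_j)$. Since $|\dot b_j|\le C/\varepsilon$, Eq. (S13) gives

$$
\langle\dot X^2\rangle_0=\dot h^2\,\mathcal W^2+o(1),\tag{S16}
$$

uniformly in time.

### C. Temperatures

Put $r_j=(b_j^*/b_j)^2$. This ratio lies in $[1/C,1]$ and equals $1$ on $[\varepsilon,\tau-\varepsilon]$. Write $\theta_j=z_jr_j\theta_j^*$, so that $\theta_jb_j^2=z_jT_0e^{2s_jh}$ and $z_j(0)=1$. Equations (S9) and (S11) become

$$
\dot z_j=\frac{2\gamma}m\Big(\frac{T_c}{r_j\theta_j^*}-z_j\Big)-2s_j\dot h\,z_j,\qquad
T_c=\sum_kP_kr_k\theta_k^*z_k+m\langle\dot X^2\rangle_0 .\tag{S17}
$$

The right side of this system is Lipschitz in the norm $\max_j|z_j|$, with a uniform constant.

Evaluate that right side at $z\equiv1$. On $[2\varepsilon,\tau-2\varepsilon]$, Eqs. (S12) and (S16) give $T_c=T_++o(1)$, so it equals $2s_j/\tau-2s_j\dot h+o(1)=o(1)$. During the remaining time $4\varepsilon$ it is bounded. Grönwall's inequality therefore gives $\max_{j,t}|z_j-1|\to0$.

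Using $r_k\le1$ and $\dot h\le1/\tau+O(\varepsilon)$, we conclude that

$$
\max_tT_c\le T_++o(1).\tag{S18}
$$

### D. Final state

At $t=\tau$ we have $b_j=\lambda_j[1+O(\varepsilon)]$, so $\theta_j=z_jT_1\lambda_j^2/b_j^2\to T_1$ uniformly in $j$. Also $X(a,\tau)\to\Phi(a)$, pointwise and in $L^2(\rho_0)$. Since $\rho_1(\Phi)\Phi'=\rho_0$, dominated convergence gives

$$
\int\min(q_\tau,p_1)\,dx\,dv=\int\min\big[\rho_0(a)M_{\theta_j}(v),\ b_j\rho_1(X)M_{T_1}(v)\big]\,da\,dv\ \to\ 1 .
$$

So $q_\tau\to p_1$ in $L^1$, and the second moments converge as well. Now write $|q_\tau-p_1|=(q_\tau-p_1)+2(p_1-q_\tau)_+$ and note that $(p_1-q_\tau)_+\le p_1$. Dominated convergence gives $\|q_\tau-p_1\|\to0$.

## IV. Replacement of the walls by smooth barriers

Fix one protocol of Sec. III. We construct admissible protocols that satisfy Eq. (3) exactly and approach it as a parameter $\delta\to0$. Constants may now depend on the fixed protocol, but not on $\delta$.

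### A. Construction

Call $|a-e_j|\le\delta$ a *plateau* and $|a-e_j|\le2\delta$ a *slab*. Let $\zeta(y)$ be smooth and nondecreasing, with $\zeta=0$ for $y\le-1$ and $\zeta(-y)=1-\zeta(y)$. On the $j$th plateau, with $y=(a-e_j)/\delta$, set

$$
J=(1-\zeta)b_j+\zeta b_{j+1}+G_j\,\zeta'(y)/\delta,\qquad
\theta=(1-\zeta)\theta_j+\zeta\theta_{j+1}.\tag{S19}
$$

Elsewhere keep $J=b_j$ and $\theta=\theta_j$. The integral of $J$ over the plateau is $\delta(b_j+b_{j+1})+G_j$. So $J$ is the derivative of a smooth increasing map, again called $X$, which is unchanged outside the plateaus. At $t=0$ it still satisfies $X=a$ and $\dot X=0$.

The gaps increase near $t=0$ and are positive on $(0,\tau]$, so $\dot G_j\ge-CG_j$. Together with $|\dot b_j|\le Cb_j$, this gives bounds that are uniform in $\delta$:

$$
J\ge1/C,\qquad \dot J/J\ge-C,\qquad |X|+|\dot X|\le C(1+|a|).\tag{S20}
$$

Let $B(a)$ be smooth, equal to $\delta^{-1/2}$ on the plateaus, zero outside the slabs, and between these values elsewhere. The force (S5) is then admissible.

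To impose Eq. (3), solve Eq. (2) from $p_0$ with the noise amplitude $\sqrt{2\gamma m}\,\langle v^2\rangle^{1/2}$. This amplitude is Lipschitz in the $L^2$ norm of $v$, and the force is Lipschitz in $x$. Picard iteration therefore gives a unique solution. The continuous function $T(t)=m\langle v^2\rangle_t$ obtained in this way is the temperature schedule. It is deterministic, so no measurement or feedback is involved. With this schedule fixed, $f$ obeys the linear equation $\partial_tf=\mathcal L^\dagger f$.

### B. Stability

Use the weight

$$
w=1+a^2+\tfrac12mc^2+B(a),\qquad \|g\|_w=\int w\,|g|\,da\,dc .
$$

By Eq. (S20), $1+x^2+v^2\le Cw$. The large force $B'$ cancels in $\mathcal Lw$:

$$
\mathcal Lw=\frac{c\,(2a-\theta\varphi')}J-\Big(\gamma+m\frac{\dot J}J\Big)c^2+\frac{\gamma T}m\ \le\ Cw+\frac{\gamma T}m .\tag{S21}
$$

Here we used Eq. (S20) and $|\varphi'|\le C(1+|a|)$.

We have $T\le C\langle w\rangle$, and $\langle w\rangle\le C$ initially. Grönwall's inequality then bounds $\langle w\rangle$ and $T$ uniformly in $\delta$. Hence $\mathcal Lw\le Cw$. The propagator of Eq. (S6) over a time $t$ thus increases the norm $\|\cdot\|_w$ by at most a factor $e^{Ct}$.

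### C. Error

We compare $f$ with $\bar f$ from Eq. (S7), by estimating the residual (S8).

- Outside the plateaus, the second line of Eq. (S8) vanishes. By Eq. (S9), the first square bracket equals $\gamma(T_c-T)/(m\theta)$. It contributes at most $C|T-T_c|$ to $\|R\bar f\|_w$.
- The term $\dot\theta B/\theta^2$ is supported on the slabs, whose total length is $O(\delta)$. Since $B(1+B)e^{-B/\theta}$ is bounded, it contributes $O(\delta)$.
- On the plateaus, $|R|\le C\delta^{-2}(1+|c|^3)$, while $\bar f$ contains the factor $e^{-B/\theta}\le\exp(-\delta^{-1/2}/C)$. This contribution is also $O(\delta)$.

Altogether, $\|R\bar f\|_w\le C(\delta+|T-T_c|)$.

At $t=0$, $f=\rho_0M_{T_0}$ differs from $\bar f$ only on the slabs, where $B\le\delta^{-1/2}$. So $\|f-\bar f\|_w\le C\delta^{1/2}$ initially.

Outside the slabs, $\bar f$ is the hard-wall state (S10) written in the coordinates $(a,c)$. The slabs contribute $O(\delta)$ to the mass and second moments of either state. Therefore

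$$
|T-T_c|\le C\|f-\bar f\|_w+C\delta .\tag{S22}
$$

Duhamel's formula and the propagator bound now give

$$
\|f-\bar f\|_w(t)\le C\delta^{1/2}+C\int_0^t\|f-\bar f\|_w(t')\,dt' .
$$

By Grönwall's inequality and Eq. (S22),

$$
\max_t|T-T_c|+\|p_\tau-q_\tau\|\le C\delta^{1/2}.\tag{S23}
$$

In particular, $T$ is positive for small $\delta$.

Given $T_{\max}>T_+$ and a tolerance for the final error, choose first $\varepsilon$ and then $\delta$ small enough. Equations (S18) and (S23), with Sec. III D, prove the attainability statement.

## V. Evaluation of the speed limit

### A. Traps of the same shape

Here $T_+=T_-$ and $\theta^*=\gamma\mathcal W^2/(\tau\Delta S)$. The condition $\theta^*>T_h$ reads $\tau<\tau_h$.

The function $T_-$ is strictly decreasing, and the right side of Eq. (7) is the root $\hat\tau$ of $T_-(\tau)=T_{\max}$. The lower bound excludes $\tau<\hat\tau$. The hypothesis on the ceiling is $T_{\max}>T_-(\tau_h)$, which means $\hat\tau<\tau_h$. Every $\tau\in(\hat\tau,\tau_h)$ is then attainable. This proves Eq. (7).

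### B. Traps of different shapes

The quantities $s$, $\mathcal W$ and $\Delta S$ do not depend on $m$. Since $s$ is bounded,

$$
T_+(\tau)=\frac{\gamma\mathcal W^2}{\tau\Delta S}\left[1+\frac{m\langle s^2\rangle_0}{\gamma\tau\Delta S}+O(m^2)\right],
$$

uniformly for $\tau$ near $\tau_0$.

Take $\tau=\tau_0+m\langle s^2\rangle_0/(\gamma\Delta S)+Km^2$, with $K$ a large constant. For small $m$ we then have $T_+<T_{\max}$ and $\theta^*=T_{\max}+O(m)>T_h$. This gives the upper bound in Eq. (8). The lower bound is the expansion of $\hat\tau$.

The bound (5) cannot be sharp for all pairs at finite mass. The maximum principle for Eq. (S1) gives $\sup p_\tau\le e^{\gamma\tau/m}\sup p_0$, and this inequality survives limits in $L^1$. Hence, for every ceiling,

$$
\tau^*\ge\frac m\gamma\ln\frac{\max p_1}{\max p_0}.\tag{S24}
$$

Start from a harmonic pair with $\Delta S>0$, and add to $U_1$ a dip that is deep enough and then narrow enough. The right side of Eq. (S24) becomes positive, while $\Delta S$ stays positive.

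## VI. Exact arrival in arbitrarily short times

### A. Underdamped case

Let $\langle a\rangle_0=0$ and $\Phi(a)=\Lambda a$, with $\Lambda=\sigma_1/\sigma_0$. The condition $\Delta S>0$ is $T_1\Lambda^2>T_0$. Take $a_j$ to be the mean of $a$ within $I_j$, and put $\nu_N=\langle(a-a_j)^2\rangle_0$.

Use the hard-wall solution with

$$
X=\lambda(t)\,a_j+b(t)\,(a-a_j),\qquad 0<b\le\lambda .
$$

The cells do not overlap, and all $\theta_j$ have a common value $\theta$. Equations (S9) and (S11) reduce to

$$
\frac d{dt}(\theta b^2)=2\gamma\,b^2\left[(\sigma_0^2-\nu_N)\dot\lambda^2+\nu_N\dot b^2\right],\tag{S25}
$$

which does not contain the mass.

Take a smooth path $(\lambda,b)$ from $(1,1)$ to $(\Lambda,\Lambda)$, parametrized by $[0,1]$ and at rest at both ends. Let $\mathcal A$ be its action in the metric $b^2[(\sigma_0^2-\nu_N)\,d\lambda^2+\nu_N\,db^2]$. Traversing it in a time $\tau$ increases $\theta b^2$ by $2\gamma\mathcal A/\tau$. The final state is therefore exactly $p_1$ if

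$$
\tau=\frac{2\gamma\mathcal A}{T_1\Lambda^2-T_0}.\tag{S26}
$$

By reparametrization, $\mathcal A$ can take any value above the squared length of the path.

The path $b=\lambda$ has length $\sigma_0|\Lambda^2-1|/2$, which reproduces Eq. (1). Consider instead the following three legs:

1. Lower $b$ to $b_0$ at $\lambda=1$.
2. Move $\lambda$ to $\Lambda$ at $b=b_0$.
3. Raise $b$ to $\Lambda$.

As $b_0\to0$, the length of this path tends to $\sqrt{\nu_N}\,(1+\Lambda^2)/2$. Substitution in Eq. (S26) gives Eq. (9). Finally, $\nu_N\to0$ as the partition is refined.

### B. Overdamped description

Reference [5] shows that any smooth path of position densities from $\rho_0$ to $\rho_1$ can be realized as an exact adiabatic connection in its model, if $\Delta S>0$. Its Eq. (7) gives the duration. With units restored, it reads

$$
\tau=\frac{2\gamma}{\Delta(Te^{2S_x})}\int_0^1e^{2S_x}\langle u^2\rangle\,dt' ,\tag{S27}
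$$

where $S_x=-\int\rho\ln\rho$, and $u$ is the flow velocity with respect to the path parameter $t'$. The denominator is fixed by the end states. We show that the integral can be made arbitrarily small.

Given $K>0$, choose a smooth positive function $g$ of period one with $\int_0^1g=1$ and $\int_0^1\ln g=-K$. For $\alpha,h\in[0,1]$, define the increasing maps

$$
\psi_\alpha(a)=a+\alpha\int_0^a[g(ny)-1]\,dy,\qquad
X=(1-h)\,\psi_\alpha+h\,\Phi(\psi_\alpha).
$$

Transport $\rho_0$ by $X$ along $(\alpha,h)=(0,0)\to(1,0)\to(1,1)\to(0,1)$, with a fixed smooth parametrization. The path ends exactly at $\rho_1$.

Because $\Phi'$ is bounded, $S_x\le C+\langle\ln\psi_\alpha'\rangle_0$, with $C$ independent of $K$ and $n$. On the first and third legs, $|u|\le C_K/n$ and $S_x\le C_K$, so these legs contribute $O(n^{-2})$. On the second leg, as $n\to\infty$, we have $\langle\ln\psi_1'\rangle_0\to-K$, and $\langle u^2\rangle$ tends to a limit bounded independently of $K$.

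The upper limit of the integral in Eq. (S27) as $n\to\infty$ is therefore at most $Ce^{-2K}$. Since $K$ is arbitrary, the infimum of $\tau$ is zero.
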